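\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact first-order behavior of the time constant in continuous first-passage percolation for an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place a ball of diameter $\eps^{1/d}$ for a norm $N$ around each point of a unit Poisson process on $\R^d$, and let the travel time of a curve be its $N$-length outside the balls. Let $\tilde\mu_{N,\eps}$ be the time constant and $u$ a unit vector. For the $p$-norms, Basdevant, Gou\'er\'e and Th\'eret found the order $\eps^{\kappa_p(u)}$ of $1-\tilde\mu_{N,\eps}(u)$, and showed that the rescaled quantity converges for some pairs $(p,u)$. We prove convergence for all $p$ and all $u$, with a polynomial rate, and we compute the limit up to a factor $1+O(1/d)$. For an arbitrary norm and an arbitrary direction, we give an explicit formula of the same accuracy, and we identify the exact first-order term through an oriented model. An equivalent of the form $\Lambda\eps^\kappa$ holds in every direction if the norm is semi-algebraic, and may fail for a general norm.
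\end{abstract}

\section{Introduction}

\subsection{Main results}

\paragraph{Boolean model and first-passage percolation.}
Let $d\ge2$, let $N$ be a norm on $\R^d$ with closed unit ball $B$, and let $\Xi$ be a Poisson point process whose intensity is the Lebesgue measure $|\cdot|$. For $\eps>0$, set
\[
\Sigma_{N,\eps}=\bigcup_{c\in\Xi}\big(c+\tfrac12\eps^{1/d}B\big).
\]
The travel time $\tilde T_{N,\eps}(x,y)$ is the infimum, over polygonal curves from $x$ to $y$, of the $N$-length of the part of the curve outside $\Sigma_{N,\eps}$. By subadditivity, $\tilde T_{N,\eps}(0,sx)/s$ converges a.s.\ as $s\to\infty$ to the \emph{time constant} $\tilde\mu_{N,\eps}(x)$, which is a seminorm bounded by $N$. We study $1-\tilde\mu_{N,\eps}(u)$ for $N(u)=1$ and small $\eps$.

\paragraph{The $p$-norms.}
We write $\tilde\mu_{p,\eps}$ when $N=\|\cdot\|_p$. Let $\|u\|_p=1$. As in \cite{BGT}, $d_1$ counts the nonzero coordinates of $u$, $d_3$ counts those of maximal modulus, $d_2=d-d_1$, $d_4=d-d_3$, and
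\[
\kappa_1(u)=\frac1{d_1},\qquad \kappa_p(u)=\Big(d-\frac{d_1-1}2-\frac{d_2}p\Big)^{-1}\quad(1<p<\infty),\qquad \kappa_\infty(u)=\frac1{d_4+1}.
\]
Theorem 1 of \cite{BGT} states that $1-\tilde\mu_{p,\eps}(u)$ lies between two multiples of $\eps^{\kappa_p(u)}$, with unspecified constants depending on $p$, $d$ and $u$. To state our result, set
\begin{align*}
W_1(u)&=d_1^{d_1}\,2^{d_2}\prod_{u_i\ne0}|u_i|,\\
W_p(u)&=\Gamma\Big(\frac1{\kappa_p(u)}\Big)\Big(\frac{2\pi}{p-1}\Big)^{\frac{d_1-1}2}\Big(2p^{1/p}\,\Gamma\big(1+\tfrac1p\big)\Big)^{d_2}\prod_{u_i\ne0}|u_i|^{1-p/2}\qquad(1<p<\infty),\\
W_\infty(u)&=d_3^{d_3}\inf_{q\in\R^{d_4}}\int_0^\infty e^{-t}\prod_{j:|u_j|<1}\Big(\int_{-t}^te^{q_j(tu_j-s)}\,ds\Big)dt.
\end{align*}
Throughout, $C_0,C_1,C_2$ are absolute constants. In particular they do not depend on $d$.

\begin{theorem}\label{t:p}
Let $p\in[1,\infty]$. There is $\beta=\beta(p,d)>0$ such that, for every $u$ with $\|u\|_p=1$, as $\eps\to0$,
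\[
1-\tilde\mu_{p,\eps}(u)=\Lambda_p(u)\,\eps^{\kappa_p(u)}\big(1+O(\eps^\beta)\big),\qquad
\Lambda_p(u)=\left(\Big(\frac ed\Big)^d\,\frac{W_p(u)}{\Theta_p(u)}\right)^{\kappa_p(u)},
\]
where $1\le\Theta_p(u)\le1+C_0/d$. If $p<\infty$, then $\Theta_p(u)$ depends on $u$ only through $d_1$.
\end{theorem}

The existence of $\Lambda_p(u)$ is proved in \cite[Theorem 2]{BGT}, without rate or formula, in three cases: $u$ is a coordinate vector; $p\in\{1,2\}$; $p=\infty$ and $d_3\le2$.

\paragraph{A general norm.}
Let $N(u)=1$. We introduce two geometric quantities. For $\xi\in\R^d$ and $K\subset\R^d$, let
\[
K_\xi=\{x:N(x)-\xi\cdot x\le1\},\qquad V(K)=(e/d)^d\,d!\,|K|,
\]
so that $V(K_\xi)=(e/d)^d\int e^{\xi\cdot x-N(x)}dx$. The first quantity is
\[
\sigma_\eps(u)=\inf\{1-\xi\cdot u\,:\,\eps V(K_\xi)<1\}.
\]
For the second, let $u+H$ be any supporting hyperplane of $B$ at $u$, and let $u^\star\perp H$ satisfy $u^\star\cdot u=1$. Set
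\[
M_\eta=\{v\in H:N(u+v)\le1+\eta,\ N(u-v)\le1+\eta\},\qquad m(\eta)=|M_\eta|_{d-1}/\|u^\star\|_2 .
\]
Let $\eta_\eps$ be the unique positive solution of $\eta^d=\eps\,m(\eta)$ (see Section~\ref{s:geo}).

\begin{theorem}\label{t:N}
Let $N$ be any norm, let $N(u)=1$, and assume that $C_1d\,(\eps|B|)^{1/d}<1$. Then
\begin{equation}\label{e:main}
\frac{1-C_1d\,(\eps|B|)^{1/d}}{1+C_0/d}\;\sigma_\eps(u)\ \le\ 1-\tilde\mu_{N,\eps}(u)\ \le\ \sigma_\eps(u).
\end{equation}
Moreover $c\,\eta_\eps\le\sigma_\eps(u)\le C\eta_\eps$, where $c,C>0$ depend only on $d$.
\end{theorem}

The exact first-order term for a general norm is described in Theorem~\ref{t:limit} below. The next result addresses the question of whether this term is a multiple of a power of $\eps$.

\begin{theorem}\label{t:power}
Let $N(u)=1$.
\begin{itemize}
\item[(i)] If $B$ is semi-algebraic (for instance a polytope), there are a rational $\kappa\in[1/d,1]$ and $\Lambda\in(0,\infty)$ such that $1-\tilde\mu_{N,\eps}(u)\sim\Lambda\eps^\kappa$ as $\eps\to0$.
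\item[(ii)] Suppose that $N(u+v)=1+\frac12Q(v)+o(\|v\|_2^2)$ for $v\in H$, where $Q$ is a quadratic form on $H$. By Alexandrov's theorem, this holds for every norm at almost every $u\in\partial B$. Then
\[
\lim_{\eps\to0}\frac{1-\tilde\mu_{N,\eps}(u)}{\eps^{2/(d+1)}}=\Lambda_2\,\big(\|u^\star\|_2^2\det Q\big)^{-1/(d+1)}\in(0,\infty],
\]
where $\Lambda_2$ is the constant of the Euclidean norm.
\item[(iii)] In every dimension there are $N$ and $u$ such that $\log(1-\tilde\mu_{N,\eps}(u))/\log\eps$ has lower limit $1/d$ and upper limit $1$ as $\eps\to0$.
\end{itemize}
\end{theorem}

We do not compute $\Theta_p(u)$ exactly. Doing so would determine the longest chain constants of Bollob\'as and Winkler, which are unknown for $d\ge3$ (Remark~\ref{r:chain}). The exponent $\beta$ is not optimized, and we do not identify the second-order term.

\subsection{Background and motivation}

\paragraph{Earlier results on the time constant.}
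The closest work is \cite{BGT}. For a general norm, it bounds $1-\tilde\mu_{N,\eps}(u)$ from below by a quantity of order $\eta_\eps$, and from above by the analogous quantity built on the larger set $\{v\in H:N(u+v)\le1+\eta\}$. These bounds can have different orders. If $B\subset\R^2$ is the convex hull of two equal discs and $u$ is an endpoint of a flat side, they are $\eps^{2/3}$ and $\eps^{1/2}$. Theorem~\ref{t:N} shows that the lower bound is always the right one. The limits in \cite{BGT} come from a pathwise monotonicity in $\eps$, which fails for general $(p,u)$. The idea of rescaling towards an oriented model appears in \cite{BGT1}, for Bernoulli passage times on $\mathbb Z^d$.

\paragraph{Related problems.}
Oriented Poisson models with a quadratic cost are studied in \cite{BCK,BT} and, with general weights, in \cite{BSV}. The sets $\{\xi:V(K_\xi)\le\text{const}\}$ are the Santal\'o regions \cite{MW} of the dual ball of $B$. Thus \eqref{e:main} says that the polar of the limit shape is close to a Santal\'o region. Branching approximations are known to become accurate in high dimension for longest chains \cite{BW} and for Boolean percolation \cite{Pen,GL}. The factor $1+C_0/d$ is another instance of this principle.

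\subsection{Framework}

\paragraph{A related model.}
Let $\cK$ be the set of compact convex subsets of $\R^d$ that have nonempty interior and contain $0$, possibly on their boundary. The gauge $\|x\|_K=\inf\{s>0:x\in sK\}\in[0,\infty]$ of $K\in\cK$ is subadditive and positively homogeneous. A \emph{path with $n$ points} is a sequence $\pi=(x_0=0,x_1,\dots,x_n)$, where $x_1,\dots,x_n$ are distinct points of $\Xi$. Its \emph{steps} are $z_i=x_i-x_{i-1}$, and its \emph{$K$-length} is $\|\pi\|_K=\sum_i\|z_i\|_K$. Let $Y_n(K)$ be the infimum of the $K$-lengths of paths with $n$ points, and set
\[
\alpha(K)=\liminf_{n\to\infty}\frac{Y_n(K)}n,\qquad \Theta(K)=\alpha(K)^d\,V(K).
\]
For the Euclidean ball, this minimal average step length was studied by Aldous and Krikun \cite{AK}. We shall see that $\alpha(K)$ is deterministic and that $\Theta$ is invariant under invertible linear maps.

\begin{theorem}\label{t:alpha}
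Let $K,K'\in\cK$.
\begin{itemize}
\item[(i)] We have $1\le\Theta(K)\le2+C_0$. If $0\in\partial K$, then $\Theta(K)\le1+C_0/d$.
\item[(ii)] There are $\delta_0,C>0$, depending only on $d$, such that if $|K\setminus K'|\le\delta|K|$ with $0<\delta\le\delta_0$, then $\alpha(K')\le(1+C\delta^{1/(4d^2)})\,\alpha(K)$.
\end{itemize}
\end{theorem}

\paragraph{The oriented limit.}
Call \emph{profile} a convex function $L:\R^{d-1}\to[0,\infty]$ that is finite near $0$, vanishes at $0$, and satisfies $L(y)+L(-y)\to\infty$ as $\|y\|_2\to\infty$. Let $F:\R\times\R^{d-1}\to[0,\infty]$ be the lower semicontinuous hull of the function equal to $tL(y/t)$ for $t>0$ and to $\infty$ for $t\le0$. The two functions agree almost everywhere, and $F$ is subadditive and positively homogeneous. For $\zeta=(a,q)\in\R\times\R^{d-1}$, set
\begin{gather*}
G_\zeta=\{(t,y):F(t,y)+at+q\cdot y\le1\},\\
\Lambda(L)=\inf\{a:\text{for some $q$, $G_{(a,q)}$ is bounded and }\alpha(G_{(a,q)})\ge1\}.
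\end{gather*}
Fix $N$, $u$ and $H$. Given $\eta_n>0$ and linear bijections $A_n:\R^{d-1}\to H$, define
\begin{equation}\label{e:scaling}
\eps_n=\frac{\eta_n^d}{|\det(u,A_n)|},\qquad L_n(y)=\frac{N(u+A_ny)-1}{\eta_n},\qquad F_n(t,y)=\frac{N(tu+A_ny)-t}{\eta_n}.
\end{equation}

\begin{theorem}\label{t:limit}
Suppose that $\eta_n\to0$, $\eps_n\to0$, and that $L_n$ converges almost everywhere to a profile $L$.
\begin{itemize}
\item[(i)] We have $0<\Lambda(L)<\infty$ and $(1-\tilde\mu_{N,\eps_n}(u))/\eta_n\to\Lambda(L)$.
\item[(ii)] If $\delta_n\to0$ and the integral of $|e^{-F_n}-e^{-F}|$ over each bounded set is $O(\delta_n)$, then the error in (i) is $O\big(\delta_n^{1/(16d^2)}+\eps_n^{1/(2d)}\big)$.
\end{itemize}
Moreover, whatever $N$, $u$ and $H$, every sequence $\eps_n\to0$ has a subsequence along which the hypothesis holds with $\eta_n=\eta_{\eps_n}$ and suitable $A_n$.
\end{theorem}

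\subsection{Ideas of the proofs}

\paragraph{Duality.}
The seminorm $\tilde\mu_{N,\eps}$ is determined by the linear forms $\xi$ that it dominates. Subtracting $\xi$ turns the $N$-length of a path into its $K_\xi$-length, and each ball that is visited saves about $\eps^{1/d}$. So $\xi$ is dominated roughly when $\alpha(K_\xi)\ge\eps^{1/d}$, that is, when $\eps V(K_\xi)\le\Theta(K_\xi)$. The argument in \cite{BGT} uses a form tied to the fixed hyperplane $H$. Optimizing over all $\xi$ closes the gap between the two bounds.

\paragraph{Continuity of $\alpha$.}
After a linear change of variables, $K_\xi$ converges to a body with the origin on its boundary. The gauge of the limit is infinite on a half-space, so a good path for $K_\xi$ may have infinite length in the limit. We repair the path by keeping only the records of a suitable walk, and then apply a linear map close to the identity. The deleted points mostly correspond to steps in a thin slab, and a first moment estimate shows that there are few such steps.

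\paragraph{The value of $\Theta$.}
The bound $\Theta\ge1$ is a first moment estimate. The upper bound uses a second moment computation on paths whose length stays in a strip, a standard device for branching random walks. The sharp Young inequality shows that two paths that have separated rarely meet again, uniformly in $K$.

\subsection{Organization of the paper and notations}

Section~\ref{s:basic} collects basic facts on $\alpha$, and Section~\ref{s:geo} contains the deterministic geometry. Theorem~\ref{t:alpha} is proved in Section~\ref{s:alpha}, except for the second moment estimate, which is in the Appendix. Section~\ref{s:mu} proves Theorems~\ref{t:N}, \ref{t:limit} and \ref{t:power}, and Section~\ref{s:p} proves Theorem~\ref{t:p}.

We drop the subscript $N$. The Euclidean unit ball is $D$, and $B^\star=\{\xi:\xi\cdot x\le N(x)\text{ for all }x\}$ is the dual ball. The set $K_\xi$ has finite volume if and only if $\xi\in\operatorname{int}B^\star$. In that case $K_\xi\in\cK$, and its gauge is $N(x)-\xi\cdot x$. We put $b_d=(e/d)^dd!\in[1,ed]$. Unless stated otherwise, $c$ and $C$ depend only on $d$ and may change from line to line. Expected numbers of paths are computed by the multivariate Mecke formula \cite[Theorem 4.4]{LP}.

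\section{Existence and basic properties of $\alpha$}\label{s:basic}

We use repeatedly that deleting points from a path does not increase its $K$-length.

\begin{lemma}\label{l:basic}
For $K\in\cK$, the variable $\alpha(K)$ is a.s.\ constant and $\Theta(K)\ge1$. The map $\alpha$ is non-increasing for inclusion, and $\alpha(AK)=|\det A|^{-1/d}\alpha(K)$ for every invertible linear map $A$. If $2\|\cdot\|_K=\|\cdot\|_{K'}+\|\cdot\|_{K''}$, then $2\alpha(K)\ge\alpha(K')+\alpha(K'')$.
\end{lemma}

\begin{proof}
If $Y_n'$ is computed after removing $j$ points from $\Xi$, then $Y'_{n-j}\le Y_n\le Y'_n$. So $\alpha(K)$ does not depend on the points in any given bounded set, and Kolmogorov's zero-one law applies. The last three assertions follow from the definition, from homogeneity, and from the invariance of $\Xi$ under volume-preserving linear maps. Since $|sK|=s^d|K|$, Dirichlet's integral gives
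\begin{equation}\label{e:vol}
\Big|\Big\{(z_1,\dots,z_n):\sum_i\|z_i\|_K\le s\Big\}\Big|=\frac{(d!\,|K|)^ns^{dn}}{(dn)!}\le\big(V(K)\,(s/n)^d\big)^n.
\end{equation}
Hence $\P(Y_n\le an)\le(V(K)a^d)^n$, and the Borel--Cantelli lemma yields $\Theta(K)\ge1$.
\end{proof}

The next lemma is an oriented version of a concatenation argument from \cite{AK}.

\begin{lemma}\label{l:renewal}
If $0\in\partial K$, then $\alpha(K)\le s/\big(k\,\P(Y_k(K)\le s)\big)$ for all $k\ge1$ and $s>0$.
\end{lemma}

\begin{proof}
Let $t$ be a nonzero linear form with $t\ge0$ on $K$, and let $z$ maximize $t$ on $K$. From a position $x$, consider the paths started at $x$ that have $k$ points, all in $\{t>t(x)\}$, and $K$-length at most $s$. If there are any, follow one whose endpoint $x'$ minimizes $t(x')$. Otherwise move to $x'=x+sz$.

The form $t$ is non-decreasing along these paths and is at most $t(x+sz)$ on them. So $t(x')$ is a stopping time for the filtration generated by the sets $\Xi\cap\{t\le c\}$, and the move is determined at that time. Iterating from $0$ therefore gives independent trials with success probability $\P(Y_k\le s)$. After $n$ trials the length is at most $ns$, and $(k\,\P(Y_k\le s)+o(1))n$ points of $\Xi$ have been collected a.s. It remains to delete the vertices that are not in $\Xi$.
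\end{proof}

\section{Some geometric results}\label{s:geo}

Writing $x=tu+v$ with $v\in H$, we have $dx=dt\,dv/\|u^\star\|_2$. By convexity, $\lambda M_\eta\subset M_{\lambda\eta}$ for $\lambda\le1$. Thus $m$ is non-decreasing and $m(\eta)/\eta^{d-1}$ is non-increasing. It follows that $\psi(\eta)=\eta^d/m(\eta)$ is continuous and that
\begin{equation}\label{e:psi}
\psi(\lambda\eta)\ge\lambda\psi(\eta)\qquad(\lambda\ge1).
\end{equation}
So $\psi$ is an increasing homeomorphism of $(0,\infty)$, and $\eta_\eps=\psi^{-1}(\eps)$ is well defined.

The following comparison is in the spirit of the classical one between caps and Macbeath regions (see \cite{BL}).

\begin{prop}\label{p:geo}
If $\eps V(B)<1$, then $c\,\eta_\eps\le\sigma_\eps(u)\le C\eta_\eps$.
\end{prop}

\begin{proof}
\emph{Lower bound.} Let $\eta=\eta_\eps$ and $\eps V(K_\xi)<1$. Write $1-\xi\cdot u=a\eta$, with $a>0$. We may assume that $a\le1$. If $v\in aM_\eta$ and $\xi\cdot v\ge0$, then $N(u+v)-\xi\cdot(u+v)\le2a\eta$. Such $v$ make up at least half of $aM_\eta$, and $K_\xi$ contains $t(u+v)$ for $0\le t\le1/(2a\eta)$. Hence
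\[
1>\eps|K_\xi|\ge\frac{\eps\,a^{d-1}m(\eta)}{2d\,(2a\eta)^d}=\frac1{d\,2^{d+1}a}.
\]

\emph{Upper bound.} Let $\eta=\lambda\eta_\eps$ with $\lambda=2b_d(2d+2)^d$. Taking $\xi=0$ shows that $\sigma_\eps(u)\le1$, so we may assume that $\eta<1$. Consider the cap $P=\{\xi\in B^\star:\xi\cdot u\ge1-\eta\}$, its centroid $\xi_0$, and the seminorm $w(x)=\max_{\xi,\xi'\in P}(\xi-\xi')\cdot x$. By Minkowski's inequality for the centroid (see \cite[Section 2.3]{Sch}),
\[
N(x)-\xi_0\cdot x\ge\max_{\xi\in P}(\xi-\xi_0)\cdot x\ge\frac{w(x)}{d+1}.
\]
We have $w(u)\le\eta$. Since $u^\star$ and $(1-\eta)u^\star$ belong to $P$, we also have $w(tu+v)\ge\eta|t|$ for $v\in H$.

Next, let $v$ be in the relative boundary of $M_\eta$. Changing its sign if needed, we have $N(u+v)=1+\eta$. Choose $\xi'\in B^\star$ with $\xi'\cdot(u+v)=1+\eta$, and put $b=1-\xi'\cdot u\ge0$. The point $\xi=u^\star+\frac\eta{\eta+b}(\xi'-u^\star)$ belongs to $P$ and satisfies $(\xi-u^\star)\cdot v=\eta$. So $w(v)\ge\eta$.

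If $tu+v\in K_{\xi_0}$, these bounds give $\eta|t|\le d+1$ and $w(v)\le2(d+1)$, hence $v\in\frac{2(d+1)}\eta M_\eta$. By \eqref{e:psi},
\[
|K_{\xi_0}|\le\frac{(2d+2)^d}{\psi(\eta)}\le\frac1{2b_d\,\eps}.
\]
Therefore $\sigma_\eps(u)\le1-\xi_0\cdot u\le\eta$.
\end{proof}

\begin{lemma}\label{l:convex}
Let $U_n$ and $U$ be convex sets in a Euclidean space, with $0<|U|<\infty$ and $\1_{U_n}\to\1_U$ almost everywhere. Then $U$, and $U_n$ for large $n$, lie in a fixed ball. Moreover $|U_n\triangle U|\to0$.
\end{lemma}

\begin{proof}
A convex set of finite positive volume is bounded. Choose a full-dimensional simplex whose vertices are points of $U$ where convergence holds. For large $n$, the set $U_n$ contains this simplex, hence a fixed ball $z+\rho D$. If $U_n$ contains a point at distance at least $2R$ from $z$, then it contains a ball of radius $\rho/2$ centered at distance $R$ from $z$. For a large fixed $R$, that ball is disjoint from $U$. By dominated convergence on bounded sets, this happens for only finitely many $n$. Dominated convergence then gives the last assertion.
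\end{proof}

\section{Study of $\alpha(K)$}\label{s:alpha}

\subsection{Proof of the upper bound on $\Theta(K)$}

The following estimate is proved in the Appendix.

\begin{prop}\label{p:second}
There are absolute constants $d_0$ and $C$ with the following property. For $d\ge d_0$ there is $\rho\in[e^{-C/d},1]$ such that, if $K\in\cK$, $0\in\partial K$ and $d!\,|K|=e^{-d}/\rho$, then
\[
\P\big(Y_k(K)\le d(k+1)\big)\ge e^{-d}\qquad\text{for }k=d^5.
\]
\end{prop}

We also use Talagrand's inequality \cite{Tal}, in the form of \cite[Theorem 7.7.1]{AS}. Let $X$ be a function of independent variables that changes by at most $1$ when one variable changes. Suppose that the event $\{X\ge k\}$ is always certified by the values of at most $k$ variables. Then, for $\tau>0$,
\begin{equation}\label{e:tal}
\P(X\le k-\tau\sqrt k)\,\P(X\ge k)\le e^{-\tau^2/4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:alpha}(i)]
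Suppose first that $0\in\partial K$ and $d\ge d_0$. Dilate $K$ so that Proposition~\ref{p:second} applies. Let $k=d^5$ and $s=d(k+1)$, and let $X$ be the largest number of points of a path of $K$-length at most $s$. Changing one point changes $X$ by at most $1$, and a path with $k$ points certifies $\{X\ge k\}$.

The variable $X$ depends only on $\Xi\cap sK$. This process is the limit in total variation of $n$ independent trials, each producing a uniform point of $sK$ with probability $|sK|/n$ and nothing otherwise. So \eqref{e:tal} holds for $X$. With $\tau=3\sqrt d$, it gives $\P(X\le k-3d^3)\le e^{-d}$. By Lemma~\ref{l:renewal},
\[
\frac{\alpha(K)}d\le\frac{k+1}{(k-3d^3)(1-e^{-d})}=1+O(d^{-2}).
\]
Hence $\Theta(K)=(\alpha(K)/d)^d/\rho=1+O(1/d)$, with absolute constants.

If $0\in\partial K$ and $d<d_0$, Lemma~\ref{l:renewal} with $k=1$ and $|sK|=1$ gives $\Theta(K)\le b_d(1-e^{-1})^{-d}$. It suffices to enlarge $C_0$.

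Finally, a hyperplane through $0$ cuts from any $K\in\cK$ a part $K^+$ with $|K^+|\ge|K|/2$. Then $\Theta(K)\le2\Theta(K^+)\le2+C_0$.
\end{proof}

\subsection{Steps in a small set}

The next bound is of the type used for greedy paths in \cite{GM}.

\begin{lemma}\label{l:rare}
Let $K\in\cK$ and let $E$ be a Borel set with $0<|E|<\infty$. Almost surely, for $n$ large, every path with $n$ points and $K$-length at most $2\alpha(K)n$ has at most $C_2|E|^{1/d}n$ steps in $E$.
\end{lemma}

\begin{proof}
Let $k=\lceil4(\Theta(K)|E|)^{1/d}n\rceil$. Suppose that such a path has more than $2k$ steps in $E$. Choose $k$ of them that are pairwise non-adjacent and differ from the first step, and keep only their endpoints. We obtain a path with $2k$ points whose even steps lie in $E$ and whose odd steps have total $K$-length at most $2\alpha(K)n$. By \eqref{e:vol}, the expected number of these paths is at most
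\[
\big(|E|\,V(K)\,(2\alpha(K)n/k)^d\big)^k\le2^{-dk}.
\]
This is summable in $n$. The Borel--Cantelli lemma gives the result with $C_2=10(2+C_0)$.
\end{proof}

\subsection{Proof of the continuity of $\alpha$}

\begin{proof}[Proof of Theorem~\ref{t:alpha}(ii)]
Replacing $K'$ by $K\cap K'$, we may assume that $K'\subset K$. By John's theorem and linear invariance, we may also assume that $z+D\subset K\subset z+dD$ for some $z$. Then $K\subset2dD$, and $\alpha(K)\le C$ by (i).

For $x\in K$ and $\delta^{1/d}<\lambda\le1$, the set $x+\lambda(K-x)\subset K$ has volume larger than $\delta|K|$, so it meets $K'$. Thus
\[
K\subset K'+b^2D,\qquad\text{where } b^2=2d\,\delta^{1/d}.
\]
We take $\delta_0$ so small that $b^2\le1/2$. Comparing support functions gives $z+\frac12D\subset K'$, and so $K+2b^2z\subset(1+2b^2)K'$. Since $z\in K'$, we deduce that
\begin{equation}\label{e:push}
\|x+sz\|_{K'}\le\|x\|_K+s\qquad\text{whenever } s\ge2b^2\|x\|_K .
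\end{equation}

If $bD\subset K$, then $K\subset K'+bK$. Hence $(1-b)K\subset K'$ and $\alpha(K')\le\alpha(K)/(1-b)$, which is enough.

Otherwise there is a linear form $t$ of Euclidean norm $1$ with $t(x)\ge-b\|x\|_K$ for all $x$. Then $t(z)\ge1-b\ge0$, so the map $Ax=x+2b\,t(x)z$ has determinant at least $1$. By \eqref{e:push},
\begin{equation}\label{e:A}
t(x)\ge b\|x\|_K\quad\Longrightarrow\quad\|Ax\|_{K'}\le(1+4db)\|x\|_K .
\end{equation}
Fix $a\in(\alpha(K),2\alpha(K))$. Almost surely, for arbitrarily large $n$, there is a path with $n$ points and $K$-length at most $an$. Let $z_i$ be its steps, and set $S_0=0$ and
\[
S_i=\sum_{j\le i}\big(t(z_j)-b\|z_j\|_K\big).
\]
Keep the point $x_i$ if $S_i\ge S_j$ for all $j<i$, and delete it otherwise. By the triangle inequality, every step of the new path satisfies the hypothesis of \eqref{e:A}. So the new path has $A^{-1}K'$-length at most $(1+4db)an$.

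Let $J$ be the set of deleted indices. Over each maximal interval of $J$, the increments of $S$ have a negative sum. Since $|t(x)|\le t(x)+2b\|x\|_K$, we get $\sum_{i\in J}|t(z_i)|\le3ban$. Put $\tau=b^{1/(2d)}$ and
\[
E=\{x:\|x\|_K\le a/\tau,\ |t(x)|\le3ab/\tau\}.
\]
By Markov's inequality, $z_i\in E$ for all but at most $2\tau n$ indices $i\in J$. Moreover $|E|\le Cb\tau^{-d}=C\tau^d$. Lemma~\ref{l:rare} then shows that $J$ has at most $C\tau n$ elements when $n$ is large. Therefore, if $\delta_0$ is small,
\[
\alpha(K')\le\alpha(A^{-1}K')\le\frac{(1+4db)\,a}{1-C\tau}.
\]
Let $a\downarrow\alpha(K)$, and note that $b\le\tau\le C\delta^{1/(4d^2)}$.
\end{proof}

\section{Study of $\tilde\mu_\eps(u)$}\label{s:mu}

\subsection{Comparison between $\tilde\mu_\eps$ and $\alpha$}

Write $r=\eps^{1/d}$ and $\omega=(\eps|B|)^{1/d}$. The notation $\xi\le\tilde\mu_\eps$ means that $\xi\cdot x\le\tilde\mu_\eps(x)$ for all $x$. Since $\tilde\mu_\eps$ is a seminorm bounded by $N$,
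\begin{equation}\label{e:HB}
\tilde\mu_\eps(u)=\max\{\xi\cdot u:\xi\le\tilde\mu_\eps\}=\sup\{\xi\cdot u:\xi\le\tilde\mu_\eps,\ \xi\in\operatorname{int}B^\star\}.
\end{equation}

\begin{prop}\label{p:dual}
Let $\xi\in\operatorname{int}B^\star$.
\begin{itemize}
\item[(i)] If $\alpha(K_\xi)>r$, then $\xi\le\tilde\mu_\eps$.
\item[(ii)] If $\xi\le\tilde\mu_\eps$, then $\alpha(K_\xi)\ge(1-C_2\omega)\,r$.
\end{itemize}
\end{prop}

\begin{proof}
For a path $\pi=(0,x_1,\dots,x_n)$ we have $\|\pi\|_B=\|\pi\|_{K_\xi}+\xi\cdot x_n$.

(i) We first recover the comparison with the model with rewards of \cite{BGT}. Follow a polygonal curve from $0$ to $x$. Let $x_1$ be the center of a ball that it meets first, and skip to its last visit to that ball. From there on, let $x_2$ be the center of a new ball that it meets first, skip to the last visit to that ball, and so on. This yields a path $\pi$ with $n\ge0$ points.

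Apart from their endpoints, the pieces of the curve that are not skipped lie outside $\Sigma_\eps$. If $n\ge1$, their lengths are at least $N(x_1)-r/2$, $N(x_i-x_{i-1})-r$ for $2\le i\le n$, and $N(x-x_n)-r/2$. Hence, with $Y_0=0$,
\begin{equation}\label{e:rewards}
\tilde T_\eps(0,x)\ge\inf_\pi\big(\|\pi\|_B+N(x-x_n)-rn\big)\ge\xi\cdot x+\inf_{n\ge0}\big(Y_n(K_\xi)-rn\big).
\end{equation}
The last infimum does not depend on $x$, and it is a.s.\ finite when $\alpha(K_\xi)>r$.

(ii) Fix $a\in(\alpha(K_\xi),2\alpha(K_\xi))$. Almost surely, for arbitrarily large $n$, there is a path with $n$ points and $K_\xi$-length at most $an$. By Lemma~\ref{l:rare}, at most $C_2\omega n$ of its steps lie in $rB$. Every other step, except the first, covers a length $r$ inside the two balls centered at its endpoints. So
\[
\tilde T_\eps(0,x_n)\le\xi\cdot x_n+an-r(n-1-C_2\omega n).
\]
The map $x\mapsto\tilde T_\eps(0,x)$ is $1$-Lipschitz for $N$. Convergence along a countable dense set of directions therefore gives $\sup_{N(x)\le R}|\tilde T_\eps(0,x)-\tilde\mu_\eps(x)|=o(R)$ a.s. As $x_n\in anK_\xi$, we obtain $\tilde T_\eps(0,x_n)\ge\xi\cdot x_n-o(n)$. Thus $a\ge(1-C_2\omega)r$.
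\end{proof}

\subsection{Proof of Theorem~\ref{t:N}}

Take $C_1=C_2+e$. The hypothesis implies $\eps V(B)=b_d\omega^d<1$, so the last assertion is Proposition~\ref{p:geo}.

If $\eps V(K_\xi)<1$, then $\alpha(K_\xi)>r$ because $\Theta\ge1$. By Proposition~\ref{p:dual}(i), $\tilde\mu_\eps(u)\ge\xi\cdot u$. This is the upper bound in \eqref{e:main}.

For the lower bound, fix
\[
\lambda>\frac{1+C_0/d}{(1-C_2\omega)^d(1-b_d\omega^d)}.
\]
The denominator is at least $1-C_1d\omega$. By \eqref{e:HB}, it suffices to show that $\sigma_\eps(u)\le\lambda(1-\xi\cdot u)$ whenever $\xi\in\operatorname{int}B^\star$ and $\xi\le\tilde\mu_\eps$. Since $\sigma_\eps(u)\le1$, we may assume that $\lambda(1-\xi\cdot u)<1$. Then there is $s\in(0,1)$ with $1-s\,\xi\cdot u=\lambda(1-\xi\cdot u)$.

Write $K^+=K\cap\{x:\xi\cdot x\ge0\}$. By monotonicity of $\alpha$ and Proposition~\ref{p:dual}(ii), $\alpha(K_\xi^+)\ge(1-C_2\omega)r$. As $0\in\partial K_\xi^+$, Theorem~\ref{t:alpha}(i) gives
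\[
\eps V(K_\xi^+)\le(1+C_0/d)(1-C_2\omega)^{-d}.
\]
The map $Ax=x+(\lambda-1)\frac{\xi\cdot x}{\xi\cdot u}u$ has determinant $\lambda$ and preserves the half-space $\{\xi\cdot x\ge0\}$. On this half-space,
\[
\|Ax\|_{K_\xi}\le\|x\|_{K_\xi}+(\lambda-1)\frac{\xi\cdot x}{\xi\cdot u}(1-\xi\cdot u)=\|x\|_{K_\xi}+(1-s)\,\xi\cdot x=\|x\|_{K_{s\xi}}.
\]
So $AK_{s\xi}^+\subset K_\xi^+$. Moreover $K_{s\xi}\setminus K^+_{s\xi}\subset B$. Hence
\[
\eps V(K_{s\xi})\le\eps V(K_\xi^+)/\lambda+b_d\omega^d<1,
\]
and $\sigma_\eps(u)\le1-s\,\xi\cdot u=\lambda(1-\xi\cdot u)$. \qed

\subsection{Proof of Theorem~\ref{t:limit}}

\paragraph{Change of variables.}
The map $\Psi_n(t,y)=(tu+A_ny)/\eta_n$ satisfies $|\det\Psi_n|=1/\eps_n$. We have $F_n(t,y)=tL_n(y/t)$ for $t>0$, and $F_n(t,y)\ge2|t|/\eta_n$ for $t<0$. So $F_n\to F$ almost everywhere. For $\zeta=(a,q)$, define
\[
G^n_\zeta=\{x\in\R\times\R^{d-1}:F_n(x)+\zeta\cdot x\le1\},
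\]
and define $\xi$ by the identity $(u^\star-\xi)\cdot\Psi_n(x)=\zeta\cdot x$. This is a bijection between $\zeta$ and $\xi$, for which
\[
1-\xi\cdot u=a\eta_n,\qquad K_\xi=\Psi_nG^n_\zeta,\qquad \alpha(K_\xi)=\eps_n^{1/d}\alpha(G^n_\zeta),
\]
the last identity being valid when these sets are bounded.

Put $a_n=(1-\tilde\mu_{\eps_n}(u))/\eta_n$. For large $n$, Theorem~\ref{t:N} shows that $\tilde\mu_{\eps_n}<N$ on $\partial B$. So a maximizer in \eqref{e:HB} lies in $\operatorname{int}B^\star$, and Proposition~\ref{p:dual} gives two facts.
\begin{itemize}
\item[(A)] If $G^n_{(a,q)}$ is bounded and $\alpha(G^n_{(a,q)})>1$, then $a_n\le a$.
\item[(B)] There is $q_n$ such that $G^n_{(a_n,q_n)}$ is bounded and $\alpha(G^n_{(a_n,q_n)})\ge1-O(\eps_n^{1/d})$.
\end{itemize}
We need two more.
\begin{itemize}
\item[(C)] If $\zeta_n\to\zeta$ and $G_\zeta$ is bounded, then $G^n_{\zeta_n}$ and $G_{\zeta_n}$ lie in a fixed ball for large $n$, and $\alpha(G^n_{\zeta_n})\to\alpha(G_\zeta)$.
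\item[(D)] If $G_{(a,q)}$ is bounded and $\lambda\ge1$, then $a>0$ and $\alpha(G_{(\lambda a,q)})\ge\lambda^{1/d}\alpha(G_{(a,q)})$.
\end{itemize}
For (C), note that $G_\zeta$ has nonempty interior and that $\{x:F(x)+\zeta\cdot x=1\}$ is a null set by homogeneity. The indicators of $G^n_{\zeta_n}$ and $G_{\zeta_n}$ thus converge almost everywhere to that of $G_\zeta$. We conclude by Lemma~\ref{l:convex} and Theorem~\ref{t:alpha}(ii), applied in both directions.

For (D), we use $F(1,0)=0$. If $a\le0$, then $G_{(a,q)}$ contains a half-line. Moreover $F$ is non-increasing in $t$, so $(t,y)\mapsto(\lambda t,y)$ maps $G_{(\lambda a,q)}$ into $G_{(a,q)}$.

\paragraph{The sequence $(a_n,q_n)$ is bounded.}
Choose $h\ge1$ such that $\{y:\max(L(y),L(-y))=h\}$ is a null set. By Lemma~\ref{l:convex}, the sets $\{y:\max(L_n(y),L_n(-y))\le h\}$ are uniformly bounded for large $n$. They contain $A_n^{-1}M_{\eta_n}$. So $m(\eta_n)\le\lambda|\det(u,A_n)|$ for some constant $\lambda\ge1$, that is, $\psi(\eta_n)\ge\eps_n/\lambda$. By \eqref{e:psi}, $\eta_{\eps_n}\le\lambda\eta_n$. Theorem~\ref{t:N} now shows that $(a_n)$ is bounded.

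Since $G^n_{(a_n,q_n)}$ is bounded, we have $L_n(y)+a_n+q_n\cdot y\ge0$ for all $y$. Apply this at the vertices of a simplex with $0$ in its interior, chosen so that $L_n$ has a finite limit at each vertex. It follows that $(q_n)$ is bounded.

\paragraph{Proof of (i).}
Consider a subsequence along which $(a_n,q_n)\to\zeta=(a,q)$. By (B) and Theorem~\ref{t:alpha}(i), the volumes $|G^n_{(a_n,q_n)}|$ are bounded. By Fatou's lemma, $G_\zeta$ has finite volume, hence is bounded. Then (B), (C) and (D) give $\alpha(G_\zeta)\ge1$ and $a>0$. In particular $\Lambda(L)\le a$.

Conversely, let $G_{(a',q')}$ be bounded with $\alpha(G_{(a',q')})\ge1$, and let $\lambda>1$. By (D), (C) and (A), we have $a_n\le\lambda a'$ for large $n$. So $a=\Lambda(L)$, which proves (i).

\paragraph{Proof of (ii).}
Set $e_n=\delta_n^{1/(8d^2)}+\eps_n^{1/d}$. In the setting of (C), a point $x$ of $G^n_{\zeta_n}\triangle G_{\zeta_n}$ lies in a fixed ball and satisfies
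\[
|e^{-F_n(x)}-e^{-F(x)}|>\sqrt{\delta_n}\qquad\text{or}\qquad|F(x)+\zeta_n\cdot x-1|=O(\sqrt{\delta_n}).
\]
Each condition defines a subset of the ball of measure $O(\sqrt{\delta_n})$, the first by Markov's inequality and the second by homogeneity. Theorem~\ref{t:alpha}(ii) gives
\begin{equation}\label{e:rate}
\alpha(G^n_{\zeta_n})=\alpha(G_{\zeta_n})+O(e_n).
\end{equation}
Return to the subsequence used for (i). By (B) and \eqref{e:rate}, $\alpha(G_{(a_n,q_n)})\ge1-O(e_n)$. So $\Lambda(L)\le a_n(1+O(e_n))$ by (D). Next, take $\zeta_n=((1+\sqrt{e_n})a,q)$. By (D) and \eqref{e:rate},
\[
\alpha(G^n_{\zeta_n})\ge(1+\sqrt{e_n})^{1/d}-O(e_n)>1
\]
for large $n$. So $a_n\le(1+\sqrt{e_n})\Lambda(L)$ by (A). Every subsequence thus has a further subsequence along which $a_n-\Lambda(L)=O(\sqrt{e_n})$. This proves (ii).

\paragraph{Proof of the last assertion.}
Let $\eta_n=\eta_{\eps_n}$. By John's theorem we can choose $A_n$ so that $A_n^{-1}M_{\eta_n}$ has volume $1$ and lies between $cD$ and $CD$. Then $|\det(u,A_n)|=m(\eta_n)$, in agreement with \eqref{e:scaling}. By convexity,
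\begin{equation}\label{e:john}
L_n\le1\ \text{ on }cD,\qquad\max(L_n(y),L_n(-y))\ge\|y\|_2/C\ \text{ for }\|y\|_2\ge C.
\end{equation}
A subsequence of $(L_n)$ epi-converges to a convex function $L$ \cite[Theorem 7.6]{RW}. As $L$ is finite near $0$, the convergence is pointwise off the boundary of the domain of $L$ \cite[Theorem 7.17]{RW}, hence almost everywhere. By \eqref{e:john}, $L$ is a profile. \qed

\subsection{Proof of Theorem~\ref{t:power}}

When the maps $A_\eta$ are indexed by a continuous parameter, we write $L_\eta$ and $F_\eta$, and apply Theorem~\ref{t:limit} along arbitrary sequences.

\paragraph{Proof of (i).}
We use two standard facts (see \cite{BCR,vdD}). A semi-algebraic family of nonempty sets has a semi-algebraic selection. A semi-algebraic function of $\eta>0$ is continuous and monotone near $0$, where it either vanishes identically or is equivalent to a multiple of a rational power of $\eta$.

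By John's theorem and the first fact, there is a semi-algebraic family $(A_\eta)$ with $A_\eta D\subset M_\eta\subset dA_\eta D$. Then $|\det(u,A_\eta)|\sim J\eta^\gamma$ with $J>0$ and $\gamma$ rational. This determinant is of the order of $m(\eta)$, so $0\le\gamma\le d-1$. For each $y$, the function $\eta\mapsto L_\eta(y)$ is semi-algebraic, so it has a limit $L(y)\in[0,\infty]$. The bounds \eqref{e:john} hold with $c=1$ and $C=d$, so $L$ is a profile. Finally, $\eta^d/|\det(u,A_\eta)|$ is continuous near $0$ and equivalent to $\eta^{d-\gamma}/J$, so it takes every small value $\eps$. Theorem~\ref{t:limit} gives
\[
1-\tilde\mu_\eps(u)\sim\Lambda(L)\,(J\eps)^{1/(d-\gamma)}.
\]

\paragraph{Proof of (ii).}
If $\det Q>0$, take $A_\eta=\sqrt\eta\,A$, where $Q(Ay)=\|y\|_2^2$. Then $L(y)=\|y\|_2^2/2$ and $\eps=\eta^{(d+1)/2}(\|u^\star\|_2^2\det Q)^{1/2}$. Theorem~\ref{t:limit} gives the formula with $\Lambda(L)$ in place of $\Lambda_2$, and the Euclidean case shows that these constants are equal.

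If $\det Q=0$, the set $\{Q\le1\}$ has infinite volume. Each of its bounded subsets lies in $M_\eta/\sqrt\eta$ for small $\eta$. So $m(\eta)/\eta^{(d-1)/2}\to\infty$, hence $\eta_\eps/\eps^{2/(d+1)}\to\infty$, and Theorem~\ref{t:N} applies.

\paragraph{Proof of (iii).}
Let $s_1=1/2$, $s_{j+1}=(s_j^j/2)^{j+1}$ and $h_j=s_j^{1/j}$. Then $h_{j+1}=s_j^j/2\le h_j/2$, so $\sum_jh_j\le1$ and $\sum_{i>j}h_i\le s_j^j$. Define a norm on $\R\times\R^{d-1}$ by
\[
N(t,v)=\Big(1-\sum_jh_js_j\Big)|t|+\sum_jh_j\max(\|v\|_2,\,s_j|t|).
\]
Take $u=(1,0)$ and $H=\{t=0\}$. We have $N(1,v)=1+\phi(\|v\|_2)$, where $\phi(s)=\sum_jh_j(s-s_j)_+$ is increasing and $0<\phi(s)\le s$ for $s>0$. If $\eta_\eps=\phi(s)$, then $m(\eta_\eps)=c\,s^{d-1}$, so
\[
\frac{\log\eps}{\log\eta_\eps}=d-(d-1)\frac{\log s}{\log\phi(s)}+o(1).
\]
The ratio $\log s/\log\phi(s)$ lies in $(0,1]$ for $s<1$. It tends to $0$ along $s_j$ because $\phi(s_j)\le s_j^j$. It tends to $1$ along $2s_j$ because $\phi(2s_j)\ge s_j^{1+1/j}$. Theorem~\ref{t:N} concludes the proof. \qed

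\section{$p$-norm}\label{s:p}

We prove Theorem~\ref{t:p} by applying Theorem~\ref{t:limit}. By symmetry, we may assume that $u_1\ge\dots\ge u_d\ge0$. We write $\kappa=\kappa_p(u)$. Let $k=d_1$ if $p<\infty$ and $k=d_3$ if $p=\infty$, and let $l=d-k$. We split $u=(u',u'')\in\R^k\times\R^l$, and we split $y=(y',y'')$ and $q=(q',q'')$ in $\R^{k-1}\times\R^l$. The hyperplanes and the powers of $\eta$ below are those of \cite{BGT}.

In each case we find $A_\eta$ such that $\eta=(J\eps)^\kappa$ for a constant $J$. We check the hypothesis of Theorem~\ref{t:limit}(ii) with a power of $\eta$ that depends only on $p$. As $\kappa\ge1/d$, this gives
\[
1-\tilde\mu_{p,\eps}(u)=\Lambda(L)\,(J\eps)^\kappa\,(1+O(\eps^\beta)),
\]
and it remains to compute $\Lambda(L)$. In the integral of $|e^{-F_\eta}-e^{-F}|$ over a bounded set, the region $t<0$ always contributes $O(\eta)$, since there $F_\eta\ge2|t|/\eta$ and $F=\infty$.

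\subsection{$p$-norm with $p\in(1,\infty)$}

Here $u^\star=(u_i^{p-1})_i$. Let $R$ be a linear isometry from $\R^{k-1}$ onto the orthogonal complement in $\R^k$ of the Euclidean unit vector $(u_i^{p/2})_{i\le k}$. Set
\[
A_\eta y=\Big(\sqrt{\tfrac{2\eta}{p-1}}\,\big(u_i^{1-p/2}(Ry')_i\big)_{i\le k}\,,\ (p\eta)^{1/p}y''\Big)\in H.
\]
Then $\eta=(J\eps)^\kappa$, where
\[
J=\Big(\frac2{p-1}\Big)^{(k-1)/2}p^{l/p}\prod_{i\le k}u_i^{1-p/2}.
\]
Let $L(y)=\|y'\|_2^2+\|y''\|_p^p$. Taylor's formula gives, uniformly for $\|y\|_2\le\eta^{-1/(12p)}$,
\[
\|u+A_\eta y\|_p^p=1+p\eta L(y)+O(\eta^{3/2}\|y\|_2^3),\qquad\text{hence}\qquad L_\eta(y)=L(y)+O(\eta^{1/4}).
\]
On a bounded subset of $\{t>0\}$, we therefore have $F_\eta-F=O(\eta^{1/4})$, except where $t=O(\eta^{1/(12p)})$. So Theorem~\ref{t:limit}(ii) applies with $\delta=\eta^{1/(12p)}$.

Since $L$ is even, $G_{(a,-q)}$ is a reflection of $G_{(a,q)}$. The gauge of $G_{(a,0)}$ is the average of their gauges. By Lemma~\ref{l:basic}, we may take $q=0$ in the definition of $\Lambda(L)$. The map $(t,y',y'')\mapsto(t/a,\,a^{-1/2}y',\,a^{1/p-1}y'')$ has determinant $a^{-1/\kappa}$ and sends $G:=G_{(1,0)}$ onto $G_{(a,0)}$. Hence $\alpha(G_{(a,0)})^d=a^{1/\kappa}\Theta(G)/V(G)$, and $\Lambda(L)=(V(G)/\Theta(G))^\kappa$. Finally,
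\[
d!\,|G|=\int e^{-t-F}=\int_0^\infty e^{-t}(\pi t)^{\frac{k-1}2}\big(2\Gamma(1+\tfrac1p)\,t^{1-1/p}\big)^l\,dt=\pi^{\frac{k-1}2}\big(2\Gamma(1+\tfrac1p)\big)^l\,\Gamma(1/\kappa).
\]
So $JV(G)=(e/d)^dW_p(u)$. The theorem follows with $\Theta_p(u)=\Theta(G)$, since $G$ depends only on $(d,p,k)$ and $0\in\partial G$.

\subsection{$1$-norm}

Let $A$ be a linear map from $\R^{k-1}$ onto $\{w\in\R^k:\sum_iw_i=0\}$ such that $(t,y')\mapsto x'=tu'+Ay'$ preserves volume. Set $A_\eta y=(Ay',\eta y'')$, so that $\eps=\eta^k$ and $J=1$. We have
\[
F_\eta=\|y''\|_1+\frac2\eta\sum_{i\le k}(x_i')_-.
\]
The limit $F$ equals $\|y''\|_1$ if all $x'_i\ge0$, and $\infty$ otherwise. It comes from a profile because all $u_i'>0$. Theorem~\ref{t:limit}(ii) applies with $\delta=\eta$.

The symmetry $y''\mapsto-y''$ allows us, as above, to take $q''=0$. Write $at+q'\cdot y'=z\cdot x'$, so that $a=z\cdot u'$. Then $G_\zeta$ is bounded if and only if all $z_i>0$. In that case it is a linear image of
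\[
G=\{x:\|x\|_1\le1,\ x_1,\dots,x_k\ge0\},
\]
and $d!\,|G_\zeta|=2^l/\prod_iz_i$. So $\alpha(G_\zeta)\ge1$ if and only if $\prod_iz_i\ge(e/d)^d2^l/\Theta(G)$. Minimizing $z\cdot u'$ by the arithmetic-geometric mean inequality gives $\Lambda(L)^k=(e/d)^dW_1(u)/\Theta(G)$. The theorem follows with $\Theta_1(u)=\Theta(G)$.

\subsection{$\infty$-norm}

Now $u'=(1,\dots,1)$ and $u_j<1$ for $j>k$. Choose $A$ as for the $1$-norm, and set $A_\eta y=(\eta Ay',y'')$. Then $\eps=\eta^{l+1}$ and $J=1$. Index the coordinates of $y''$ and $q''$ by $j>k$. On a bounded set, for $t$ larger than a constant times $\eta$,
\[
F_\eta=\max\Big(\max_{i\le k}(Ay')_i\,,\ \max_{j>k}\frac{|tu_j+y_j''|-t}\eta\Big).
\]
The limit $F$ equals $\max_i(Ay')_i$ if $|tu_j+y_j''|\le t$ for all $j>k$, and $\infty$ otherwise. It comes from a profile, and Theorem~\ref{t:limit}(ii) applies with $\delta=\eta$. We have
\[
d!\,|G_{(a,q)}|=\int e^{-\max_i(Ay')_i-q'\cdot y'}dy'\ \int_0^\infty e^{-at}\prod_{j>k}\Big(\int_{-t}^te^{q_j''(tu_j-s)}ds\Big)dt.
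\]
The first factor is convex in $q'$ and invariant under permutations of the coordinates of $Ay'$, so it is minimal at $q'=0$. On the region where the maximum is attained at a given index $i$, the variables $w_h=(Ay')_i-(Ay')_h\ge0$, $h\ne i$, are volume-preserving coordinates, and the maximum equals $\frac1k\sum_hw_h$. The minimal value of the first factor is therefore $k\cdot k^{k-1}$. Scaling the second factor gives, for $a>0$,
\[
\inf_qV(G_{(a,q)})=a^{-(l+1)}(e/d)^dW_\infty(u).
\]
By Theorem~\ref{t:alpha}(i), the condition $\alpha(G_\zeta)\ge1$ holds if $V(G_\zeta)\le1$, and fails if $V(G_\zeta)>1+C_0/d$. Hence $\Lambda(L)^{l+1}=(e/d)^dW_\infty(u)/\Theta_\infty(u)$ for some $\Theta_\infty(u)\in[1,1+C_0/d]$. This completes the proof of Theorem~\ref{t:p}. \qed

\begin{remark}\label{r:chain}
Let $p=1$ and $d_1=d$. Paths of finite $G$-length are the chains of the coordinatewise order. The longest chain in a box of large volume $n$ has about $c_dn^{1/d}$ points, where $c_d$ is the constant of \cite{BW}. The simplex $G$ contains the cube of side $1/d$, and it is covered by finitely many boxes with a corner at $0$ and volume arbitrarily close to $d^{-d}$ or smaller. So $\alpha(G)=d/c_d$ and $\Lambda_1(u)=c_d\prod_i|u_i|^{1/d}$. For $d=2$ we have $c_2=2$, and hence $\Theta_1(u)=e^2/4$. In particular, the factor $1+C_0/d$ in \eqref{e:main} cannot be replaced by $1$.
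\end{remark}

\begin{remark}
The middle term of \eqref{e:rewards} is the travel time $T_\eps(0,x)$ of the model with rewards of \cite{BGT}. Its time constant $\mu_\eps$ thus satisfies $\mu_\eps\le\tilde\mu_\eps$ and Proposition~\ref{p:dual}(i). All our upper bounds on $1-\tilde\mu_\eps(u)$ come from that statement. So our results on $\tilde\mu_\eps$ also hold for $\mu_\eps$ when $\eps$ is small.
\end{remark}

\section*{Appendix: Proof of Proposition~\ref{p:second}}

All constants here are absolute, and $d$ is large. Set $\ell=d/200$ and $k=d^5$.

\paragraph{A random walk in a strip.}
Let $(S_j)$ be a random walk from $0$ with increments distributed as $\Gamma_d-d$, where $\Gamma_d$ is a sum of $d$ independent standard exponential variables. For $|s|\le\ell$, let
\[
p_j(s)=\P(|s+S_i|\le\ell\text{ for all }i\le j).
\]
The logarithm of the density of an increment has derivative $-(z+1)/(d+z)$, whose modulus is at most $1$ on $[-2\ell,2\ell]$. Conditioning on the first step gives $\sup p_j\le e^{2\ell}\inf p_j$. The sequence $\sup p_j$ is submultiplicative and the sequence $\inf p_j$ is supermultiplicative. By Fekete's lemma, there is $\rho\le1$ with $\inf p_j\le\rho^j\le\sup p_j$, and so
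\begin{equation}\label{e:strip}
e^{-2\ell}\rho^j\le p_j(s)\le e^{2\ell}\rho^j .
\end{equation}
The variable $S_i$ is a sum of $id$ centered exponential variables. By Donsker's theorem, each of the two events $\{\max_{i\le d}|S_i|\le\ell/2,\ \pm S_d\ge0\}$ has probability at least some $c>0$. In each block of $d$ steps, require the event whose sign points towards $0$. The walk then ends every block in $[-\ell/2,\ell/2]$ and never leaves $[-\ell,\ell]$. So $p_{nd}(0)\ge c^n$, and $\rho\ge c^{1/d}=e^{-C/d}$.

\paragraph{First moment.}
Let $d!\,|K|=e^{-d}/\rho$. Say that $(z_1,\dots,z_j)$ is \emph{admissible from $s$} if
\[
\Big|s+\sum_{h\le i}(\|z_h\|_K-d)\Big|\le\ell\qquad\text{for all }i\le j.
\]
Under the probability density $\rho\,e^{d-\|z\|_K}$, the variable $\|z\|_K$ has the law of $\Gamma_d$. The set of sequences of $j$ steps admissible from $s\in[-\ell,\ell]$ therefore has Lebesgue measure
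\begin{equation}\label{e:adm}
\rho^{-j}\,\E\big[e^{S_j};\ |s+S_i|\le\ell\text{ for all }i\le j\big]\in[e^{-4\ell},e^{4\ell}],
\end{equation}
by \eqref{e:strip}. Let $Z$ be the number of paths with $k$ points whose steps are admissible from $0$. Then $\E Z\ge e^{-4\ell}$, and $Z>0$ implies $Y_k(K)\le d(k+1)$.

Every admissible step lies in $U=(d+2\ell)K$, and
\[
|U|=\frac{(d+2\ell)^de^{-d}}{\rho\,d!}\le\frac{e^{2\ell}}\rho\le e^{3\ell}.
\]
The sharp Young inequality \cite{Bec,BrL} states in particular that
\[
\iint f(x)g(y)h(x+y)\,dx\,dy\le(3/4)^{d/2}\|f\|_{3/2}\|g\|_{3/2}\|h\|_{3/2}
\]
for non-negative functions on $\R^d$. Hence, for every $w\in\R^d$,
\begin{equation}\label{e:young}
\big|\{(x,y)\in U^2:x+y+w\in U\}\big|\le(3/4)^{d/2}|U|^2\le(3/4)^{d/2}e^{6\ell}.
\end{equation}

\paragraph{Second moment.}
Since $0\in\partial K$, some linear form is a.s.\ strictly increasing along every path of finite $K$-length. So two paths counted by $Z$ visit their common points, which include $0$, in the same order. Between two consecutive common points, either they share a step, or they form a \emph{bubble}. A bubble consists of two branches with no common inner point, having $i\ge1$ and $j\ge1$ steps with $i+j\ge3$. A pair with $b$ bubbles thus consists of $b+1$ shared stretches alternating with the bubbles, followed by two disjoint tails. Stretches and tails may be empty. There are at most $(k+1)^{3b+1}$ choices for the numbers of steps in these pieces.

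Fix such a choice. By the Mecke formula, its contribution to $\E Z^2$ is the Lebesgue measure of the corresponding configurations. We integrate over the steps, from the last piece to the first, with bounds that are uniform in the values $s,s'\in[-\ell,\ell]$ reached by the two paths at the start of the piece. By \eqref{e:adm}, each stretch and each tail contributes at most $e^{4\ell}$.

Consider a bubble with steps $z_1,\dots,z_i$ and $z_1',\dots,z_j'$, where, say, $i\ge2$. The step $z'_j$ is determined by the others: $z_j'=z_{i-1}+z_i+w$, where $w$ depends only on $(z_1,\dots,z_{i-2})$ and $(z'_1,\dots,z'_{j-1})$. These two sequences are admissible from $s$ and $s'$, and the three remaining steps lie in $U$. By \eqref{e:adm} and \eqref{e:young}, the bubble contributes at most $e^{14\ell}(3/4)^{d/2}$. Altogether,
\[
\E Z^2\le(k+1)\,e^{12\ell}\sum_{b\ge0}\Big((k+1)^3e^{18\ell}(3/4)^{d/2}\Big)^b.
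\]
We have $18\ell=0.09\,d$ and $\frac12\log\frac43>0.14$. So the ratio of this series is at most $1/2$ for large $d$. By the Cauchy--Schwarz inequality,
\[
\P(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{e^{-20\ell}}{2(k+1)}\ge e^{-d}
\]
for large $d$. \qed

\end{document}
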